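\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Exact inverse-square potential and Efimov states of an impurity\\
near the end of a one-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mobile impurity near the wall that terminates a one-dimensional Bose gas. The fluctuation-induced $1/r^2$ potential in this geometry was known for weakly interacting bosons and without the recoil of the impurity. We obtain its coefficient for arbitrary boson repulsion, impurity coupling $G$, and impurity mass $M$. The coefficient is fixed by the energy and the effective mass of the polaron, and it can have either sign. Beyond a critical strength, the potential supports an infinite geometric sequence of Efimov states. In a Tonks-Girardeau gas of density $n$ and particle mass $m$, the condition at small mass difference is $(M-m)G>\pi^2\hbar^2n$. In this limit we recover the potential from the many-body wave function and prove that the number of bound states is infinite. We also find the threshold and the energy of the first bound state near the Yang-Gaudin point at any interaction strength.
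\end{abstract}

\maketitle

\section{Introduction}

A neutral atom far from a conducting wall moves in the Casimir-Polder potential, which falls off as $1/r^4$ \cite{CP}. The kinetic energy needed to confine the atom to a region of size $r$ falls off as $1/r^2$, and thus the wall binds only finitely many states. A potential that itself scales as $1/r^2$ is special. It competes with the kinetic energy at all distances, and a single dimensionless number decides the outcome. Above a critical value of this number, the bound states form an infinite geometric sequence \cite{Case}. The best known example is the Efimov effect of three resonant particles \cite{Efimov}. Few-body analogs exist in one dimension \cite{Moroz,Ohya}.

In quantum liquids, Casimir-like forces are mediated by phonons. Two mobile impurities in a one-dimensional liquid interact as $1/r^3$ \cite{SK}. Reichert, Petkovi\'c, and Ristivojevic \cite{RPR} showed that a wall produces a slower decay,
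\begin{align}\label{eq:old}
U(r)=-\frac{Gn}{16K}\frac{\xi^2}{r^2}.
\end{align}
Here $G$ is the impurity coupling, $n$ the density, $\xi$ the healing length, and $K$ the Luttinger parameter. Their calculation assumes weakly interacting bosons and a static, weakly coupled impurity. Later work gave the density profile at all distances together with the mean-field bound states \cite{PRR}, and the phonon reflection amplitude of a static impurity of any strength \cite{PR}. These results also require weak interaction between the bosons. At stronger interaction, the localization of an impurity at a wall has been studied numerically \cite{Breu}.

In this work we remove all three restrictions on Eq.~(\ref{eq:old}). We use Lagrangian coordinates, which Matveev and Andreev \cite{MA} applied to the scattering of phonons by mobile impurities. We find that recoil can cancel the potential (\ref{eq:old}) or reverse its sign. We then obtain the condition for the wall to bind an Efimov sequence. Since a strongly coupled polaron is heavy, this condition can be met by an impurity that is only slightly heavier than the bosons. We confirm this by a microscopic calculation that makes no use of the phonon theory.

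\section{Model}

We consider the Hamiltonian
\begin{align}\label{eq:H}
H=-\sum_{i\ge1}\frac{\partial_{x_i}^2}{2m}+g\sum_{1\le i<j}\delta(x_i-x_j)
-\frac{\partial_{x_0}^2}{2M}+G\sum_{i\ge1}\delta(x_i-x_0),
\end{align}
where $g>0$ and $\hbar=1$. All coordinates are positive, and the wave function vanishes when any of them is zero. Far from the wall, the gas is characterized by $\gamma=mg/n$. Its chemical potential $\mu$, pressure $P$, and sound velocity $v$ are known from the Bethe ansatz \cite{LL}. They satisfy
\begin{align}\label{eq:thermo}
dP=n\,d\mu=mv^2dn,\qquad K=\frac{\pi n}{mv},\qquad \xi=\frac{1}{mv}.
\end{align}

In the uniform gas, the impurity forms a polaron whose energy at small momentum $q$ is $\epsilon(n)+q^2/2M^*$. The polaron expels $\partial\epsilon/\partial\mu$ bosons. Its mass in excess of the displaced liquid is therefore
\begin{align}\label{eq:Delta}
\Delta=M-m\frac{\partial\epsilon}{\partial\mu}.
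\end{align}
Derivatives with respect to $\mu$, $n$, and $P$ are taken at fixed masses and couplings.

Our aim is to eliminate the phonons and obtain the Hamiltonian of a slow polaron far from the wall,
\begin{align}\label{eq:Heff}
H_{\rm eff}=-\frac{1}{2M^*}\frac{d^2}{dr^2}+U(r).
\end{align}
We measure the distance by the number $nr$ of bosons between the wall and the impurity. The difference between $r$ and $x_0$ consists of a constant and a zero-point displacement of order $\sqrt{\ln r}$. We make the standard assumption of the theory of mobile impurities \cite{GK,SGK,MA}: at finite $M$ and $G$, the only low-energy degrees of freedom are the phonons and the polaron coordinate.

\section{Equation of motion and its solution at low energy}

Let us label a point of the liquid by the total mass between it and the wall, which we write as $mny$. This mass includes that of the impurity, whose label is $Y$. Let $u(y,t)$ be the velocity and $P+p(y,t)$ the pressure. Momentum conservation, $mn\,\partial_tu=-\partial_yp$, is solved by
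\begin{align}\label{eq:Phi}
mnu=\partial_y\Phi,\qquad p=-\partial_t\Phi .
\end{align}

At zero temperature the enthalpy per boson is $\mu(P)$, and the impurity adds $\epsilon$ to the enthalpy. The interval of $y$ occupied by the impurity would otherwise contain $M/m$ bosons. The impurity is thus a defect with the excess enthalpy
\begin{align}
h(P)=\epsilon-\frac{M}{m}\mu .
\end{align}
From Eqs.~(\ref{eq:thermo}) and (\ref{eq:Delta}) we have
\begin{align}\label{eq:hder}
h'(P)=-\frac{\Delta}{mn},\qquad h''(P)=\frac{\Delta-n\partial_n\Delta}{(mnv)^2}.
\end{align}
The long-wavelength Lagrangian is
\begin{align}\label{eq:L}
\mathcal L=-\int_0^\infty dy\left[n\,\mu(P+p)+\frac{mn}{2}u^2\right]-h\big(P+p(Y)\big)+\frac{M^*}{2}\dot Y^2 ,
\end{align}
where $\mu$ and $h$ are evaluated at the local pressure, while $n$ is the constant bulk density. Variation with respect to $\Phi$ gives the wall condition $u(0)=0$ and the equation of motion
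\begin{align}\label{eq:eom}
\partial_t\left[n\mu'(P+p)+h'(P+p)\,\delta(y-Y)\right]=\partial_yu .
\end{align}
Here $\mu'$ is the length per boson and $h'$ is the excess length of the defect. The bracket is therefore $\partial x/\partial y$, and Eq.~(\ref{eq:eom}) is the continuity equation.

At distance $r$ from the wall, each of $p$, $u$, $\dot Y$, and $\partial_y$ counts as $1/r$. The impurity part of Eq.~(\ref{eq:L}) is complete to order $1/r^2$. Indeed, reflection and time reversal allow only the terms $p$, $p^2$, $\dot Y^2$, $\dot Yu$, and $u^2$. The last one is excluded by Galilean invariance, since the integral already accounts for the total mass. The terms $\dot Yu$ and $p$ are equivalent because
\begin{align}\label{eq:total}
\frac{d}{dt}\Phi(Y,t)=-p(Y)+mn\,\dot Yu(Y),
\end{align}
and their combined coefficient is fixed by the excess length in Eq.~(\ref{eq:eom}). The coefficients of $p^2$ and $\dot Y^2$ are fixed by the polaron energy in the uniform gas. None of these steps requires small $\gamma$ or $G$.

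We expand $h$ to second order and use Eq.~(\ref{eq:total}) to replace $-h'p$ by $\Delta\dot Yu$. Denoting by $Q$ the momentum conjugate to $Y$, we obtain the impurity part of the Hamiltonian,
\begin{align}\label{eq:Hi}
H_i=\frac{[Q-\Delta\,u(Y)]^2}{2M^*}+\frac{\Delta-n\partial_n\Delta}{2}\left[\frac{p(Y)}{mnv}\right]^2 .
\end{align}
Every term in Eq.~(\ref{eq:Hi}) is already of order $1/r^2$. It is thus sufficient to solve the linearized Eq.~(\ref{eq:eom}) without the impurity. This is the wave equation for $\Phi$ with $\partial_y\Phi(0)=0$. Canonical quantization gives
\begin{align}
u(y)&=\frac{1}{m\sqrt K}\int_0^\infty dk\,\sqrt k\,\sin(ky)\,(b_k^\dagger+b_k),\\
\frac{p(y)}{mnv}&=\frac{i}{m\sqrt K}\int_0^\infty dk\,\sqrt k\,\cos(ky)\,(b_k^\dagger-b_k),
\end{align}
where $[b_k,b_{k'}^\dagger]=\delta(k-k')$.

The vacuum averages of $u^2$ and $p^2$ contain parts that do not depend on position. These are present in the uniform gas and are already included in the exact $\epsilon$. Using $\int_0^\infty dk\,k\cos(2kr)e^{-0^+k}=-1/4r^2$, we find the parts caused by the wall,
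\begin{align}\label{eq:fluct}
\la u^2(r)\ra_w=-\frac{\la p^2(r)\ra_w}{(mnv)^2}=\frac{1}{8Km^2r^2}.
\end{align}

\section{Induced potential}

The phonons that sense the wall have energies of order $v/r$. The energy of the polaron and the matrix elements of $H_i$ are of order $1/r^2$. We can therefore average Eq.~(\ref{eq:Hi}) over the phonon vacuum, the second-order correction being of order $r^{-4}/(v/r)\propto r^{-3}$. The anharmonic terms of Eq.~(\ref{eq:L}) also bring further powers of $1/r$. Since $\la u\ra=0$, we arrive at Eq.~(\ref{eq:Heff}) with
\begin{align}\label{eq:main}
U(r)=-\frac{1}{16Km^2r^2}\left(\Delta-n\frac{\partial\Delta}{\partial n}-\frac{\Delta^2}{M^*}\right).
\end{align}
This is the central result of the paper. It is the leading term at large $r$ for any $\gamma$ and any finite $G$ and $M$. For a decoupled impurity we have $\Delta=M^*=M$, and the potential vanishes as it must. We now evaluate Eq.~(\ref{eq:main}) in three situations.

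\textit{Weakly coupled impurity.} To first order in $G$ we have $\epsilon=Gn$ and $M^*=M$. Since $\partial n/\partial\mu=mK^2/\pi^2n$, we obtain $\Delta=M-Gm^2K^2/\pi^2n$ and
\begin{align}\label{eq:weakG}
U(r)=-\frac{G}{8\pi^2r^2}\frac{\partial K}{\partial n}
\end{align}
at any $\gamma$. For $\gamma\ll1$ we have $K\propto\sqrt n$, and Eq.~(\ref{eq:weakG}) reduces to Eq.~(\ref{eq:old}). For $\gamma\gg1$ we have $K\simeq1+4/\gamma$, which gives $U=-G/(2\pi^2mg\,r^2)$.

Equation (\ref{eq:weakG}) also gives the smooth part of the potential for a pinned impurity, which to first order is $G\,\delta n(r)$. To see this, we use laboratory coordinates. There the Lagrangian density is the pressure evaluated at the chemical potential $\mu-\dot\theta-mu^2/2$, where $u=\partial_x\theta/m$ \cite{Popov}. The density is the function $n(\mu)$ at the same argument. With $\la\dot\theta\ra=0$, $\dot\theta\simeq-p/n$, and Eq.~(\ref{eq:fluct}), we find
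\begin{align}\label{eq:dn}
\delta n(r)=\frac{n''(\mu)}{2n^2}\la p^2\ra_w-\frac{m\,n'(\mu)}{2}\la u^2\ra_w=-\frac{\partial_nK}{8\pi^2r^2}.
\end{align}

The next term is also fixed by thermodynamics. The wall adds $-E_B(\mu-\dot\theta)$ to the Lagrangian, where $E_B(\mu)$ is the exactly known boundary energy of one wall \cite{Gaudin,RAPR}. The quadratic part of this term is equivalent to removing a layer of liquid of width $a=E_B''(\mu)/n'(\mu)$. The terms cubic in $\theta$ contribute only in pairs, at order $1/r^4$. The $1/r^3$ term thus follows from the replacement $r\to r-a$ in Eq.~(\ref{eq:dn}). At $\gamma\ll1$ we have $E_B=2nv/3$ and $a=\xi/2$. This reproduces the factor $1+\xi/r$ found in Refs.~\cite{RPR,PRR}.

\textit{Weakly interacting gas.} Let $\gamma\ll1$, $M\gg m$, and $G>0$. The mean-field density around the impurity is $\rho(x)=n\tanh^2(|x|/\xi+\operatorname{artanh}\eta)$, where $1/\eta-\eta=\widetilde G\equiv G/v$ \cite{PR}. If the impurity moves with a small velocity $V$, continuity gives the flow $u=V(1-n/\rho)$. Integrating the missing density and the kinetic energy of this flow, we obtain (cf.~Ref.~\cite{SGK})
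\begin{align}
\Delta=M-2mn\xi(1-\eta),\qquad M^*=M+2mn\xi\frac{(1-\eta)^2}{\eta}.
\end{align}
We now use $n\xi=K/\pi\propto\sqrt n$ and $n\partial_n\eta=\eta(1-\eta^2)/[2(1+\eta^2)]$ in Eq.~(\ref{eq:main}). This yields
\begin{align}\label{eq:GP}
U(r)=-\frac{1}{16\pi mr^2}\left[\frac{(1-\eta)^2}{1+\eta^2}+\frac{2(1-\eta)}{\eta}\frac{\Delta}{M^*}\right].
\end{align}
At $M\to\infty$ the bracket becomes $\widetilde G-1+(2+\widetilde G^2)/(4+\widetilde G^2)^{1/2}$. The same expression follows from inserting the Bogoliubov reflection amplitude of Ref.~\cite{PR} into the scattering formula of Ref.~\cite{RPR}. At finite mass, for $\widetilde G\ll1$ and $K\widetilde G^2\ll M/m$, we find
\begin{align}\label{eq:recoil}
U(r)=-\frac{Gn}{16K}\frac{\xi^2}{r^2}\left(1-\frac{mG}{Mg}\right).
\end{align}
Recoil is thus controlled by $mG/Mg$, which need not be small when $\widetilde G$ is. For $G/g>M/m$, a repulsive impurity is pushed away from the wall at long distances.

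\textit{Integrable cases.} At the Yang-Gaudin point, $M=m$ and $G=g$, we have $\epsilon=\mu$. Then $\Delta=0$ and $U=0$. A more demanding test is the case $g=\infty$, $M=m$, solved by McGuire \cite{McGuire}. With $\tan\vartheta=2\pi n/mG$, his results give
\begin{align}
\Delta=\frac{2m\vartheta}{\pi},\qquad M^*=\frac{2m}{\pi}\frac{\vartheta^2}{\vartheta-\sin\vartheta\cos\vartheta}.
\end{align}
Since $n\partial_n\vartheta=\sin\vartheta\cos\vartheta$, the three terms in Eq.~(\ref{eq:main}) cancel for every $G>0$. This is expected, because an integrable impurity does not reflect phonons \cite{GK,SK}.

\section{Bound states}

Let us write $U=-\alpha/2M^*r^2$, where
\begin{align}\label{eq:alpha}
\alpha=\frac{M^*(\Delta-n\partial_n\Delta)-\Delta^2}{8Km^2}.
\end{align}
For $\alpha<1/4$, the Hamiltonian (\ref{eq:Heff}) has finitely many bound states. For $\alpha>1/4$, its decaying solution at energy $-\kappa^2/2M^*$ behaves as $\sqrt r\sin(s\ln\kappa r+\text{const})$ at $\kappa r\ll1$, where $s=\sqrt{\alpha-1/4}$ \cite{Case}. The region near the wall fixes the phase of this oscillation modulo $\pi$. There are therefore infinitely many shallow levels,
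\begin{align}\label{eq:tower}
E_l\simeq-E_*e^{-2\pi l/s},\qquad l\gg1 .
\end{align}
The scale $E_*$ depends on short distances, whereas the ratio of successive levels depends only on the properties of the polaron in the bulk.

In the regime of Eq.~(\ref{eq:recoil}), the condition $\alpha>1/4$ reads
\begin{align}
\frac Gg\left(\frac Mm-\frac Gg\right)>2K,
\end{align}
which requires a heavy impurity, $M/m>\sqrt{8K}$. The strongly interacting gas is more favorable. At $g=G=\infty$, dimensional analysis shows that $\epsilon/\mu$ depends only on $M/m$. This ratio equals one at $M=m$ and cannot increase with $M$. Hence $\Delta$ is independent of $n$ and has the sign of $M-m$. On the other hand, $M^*$ diverges at $G\to\infty$, as the impurity can no longer pass the bosons. Any impurity with $M>m$ in a Tonks-Girardeau gas therefore has $\alpha>1/4$ at sufficiently large $G$.

The threshold for the first bound state is not determined by the tail of the potential. It can nevertheless be found at any $\gamma$ close to the Yang-Gaudin point. At that point the ground state coincides with that of identical bosons. The impurity is then distributed as the gas is, so its long-wavelength wave function $\psi(r)$ is constant up to the wall. Small deviations $\delta G=G-g$ and $\delta M=M-m$ add a term $w|\psi(0)|^2$ to its energy. The tail (\ref{eq:main}) is integrable at infinity and, to first order, only contributes to $w$.

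We find $w$ by considering $N$ particles in a long box of length $L$. For constant $\psi$, the first-order energy shift is $\delta\epsilon+2w/L$. The same shift can be calculated microscopically. By permutation symmetry, the impurity carries a fraction $2/N$ of the interaction energy and $1/N$ of the kinetic energy. The Hellmann-Feynman theorem then gives $N^{-1}(2\delta G\,\partial_g+\delta M\,\partial_m)E$, where $E$ is the energy of $N$ identical bosons. The derivatives of $E$ at fixed $L$ equal those of the enthalpy $N\mu+2E_B$ at fixed $P$. Comparing the terms of order $1/L$, we obtain
\begin{align}
w=\frac1n\left[2\,\delta G\left(\frac{\partial E_B}{\partial g}\right)_P+\delta M\left(\frac{\partial E_B}{\partial m}\right)_P\right].
\end{align}
By dimensional analysis, $E_B$ is $(P^2/m)^{1/3}$ times a function of $gm^{2/3}P^{-1/3}$. Introducing $\beta=-(\partial\ln E_B/\partial\ln g)_P$, we thus have
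\begin{align}\label{eq:w}
w=-\frac{E_B}{n}\left(2\beta\frac{\delta G}{g}+\frac{1+2\beta}{3}\frac{\delta M}{m}\right).
\end{align}
The boundary condition is $\psi'(0)=2M^*w\psi(0)$. To leading order in the deviations, the impurity is therefore bound when $w<0$, with the binding energy $2M^*w^2$. The mass is given by $m/M^*=-\gamma^2\partial_\gamma[e(\gamma)/\gamma^2]$ \cite{R21}, where $n^2e(\gamma)/2m$ is the energy per particle of the gas.

At $\gamma\ll1$ we have $\beta=1/4$. The threshold is then $\delta G/g=-\delta M/m$, and the binding energy is $(2gn/9)(\delta G/g+\delta M/m)^2$. Both agree with Ref.~\cite{PRR}. At $\gamma\gg1$ we use $E_B\simeq(\pi^2n^2/8m)(1-4/3\gamma)$ \cite{RAPR} and $P\simeq(\pi^2n^3/3m)(1-6/\gamma)$, which give $\beta=8/3\gamma$. The threshold becomes $\delta G/g=-(\gamma/16)\,\delta M/m$, far from the weak-interaction criterion $GM=gm$ \cite{RPR,PRR}.

\section{Microscopic solution at strong repulsion}\label{sec:micro}

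We now derive the potential and the infinite sequence of levels directly from Eq.~(\ref{eq:H}) at $g=\infty$. We place $N$ particles in a box and let $G\to\infty$ and $M\to m$ at fixed $(M-m)G$. The thermodynamic limit is taken afterward.

At $G=\infty$ and $M=m$ there are $N$ degenerate ground states, distinguished by the position $j$ of the impurity in the row of particles. Each is described by the free-fermion ground state $\Psi$, normalized in the region $0<x_1<\dots<x_N<L$. For real amplitudes $\psi_j$ of these states, first-order degenerate perturbation theory gives the energy \cite{chain,Volosniev}
\begin{align}\label{eq:pert}
\mathcal E=-\frac{1}{m^2G}\sum_{j=1}^{N-1}I_j(\psi_j+\psi_{j+1})^2-\frac{M-m}{m}\sum_{j=1}^NT_j\psi_j^2 .
\end{align}
Here $T_j=\int(\partial_j\Psi)^2/2m$ is the kinetic energy of the $j$th particle. The coefficient $I_j$ is $(\partial_j\Psi)^2$ at $x_{j+1}=x_j$, integrated over the remaining $N-1$ coordinates. The mass difference was included in this way by Volosniev \cite{Volosniev}.

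Multiplying the Schr\"odinger equation for $\Psi$ by $\partial_j\Psi$ and integrating over the region, we obtain $I_j=I_{j-1}$ and $I_1=\frac12\int_{x_1=0}(\partial_1\Psi)^2=mP$. These relations express the balance of forces on each particle. In the semi-infinite system, $P=\pi^2n^3/3m$. Up to a constant, Eq.~(\ref{eq:pert}) then becomes
\begin{gather}\label{eq:lattice}
\mathcal E=2J\psi_1^2+\sum_{j\ge1}\left[J(\psi_{j+1}-\psi_j)^2+U_j\psi_j^2\right],\\
J=\frac{\pi^2n^3}{3m^2G},\qquad U_j=-\frac{M-m}{m}(T_j-T_\infty),\qquad T_\infty=\frac{\pi^2n^2}{6m}.\notag
\end{gather}
In the Supplemental Material we give an exact representation of $T_j$ and prove two limits,
\begin{gather}
\lim_{j\to\infty}T_j=T_\infty,\label{eq:lim1}\\
\lim_{\Lambda\to\infty}\Lambda\sum_jf(j/\Lambda)\,(T_j-T_\infty)=\frac{n^2}{12m}\int_0^\infty dz\,\frac{f(z)}{z^2}.\label{eq:lim2}
\end{gather}
The second one holds for every smooth $f$ with compact support in $(0,\infty)$. Slowly varying wave functions thus experience the potential
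\begin{align}\label{eq:TG}
U(r)=-\frac{M-m}{12m^2r^2},\qquad r=j/n .
\end{align}

Let us compare this with Eq.~(\ref{eq:main}). Here $K=1$ and $T_\infty=\mu/3$. Equation (\ref{eq:pert}) gives $M^*=n^2/2J$ and $\epsilon=\mu-4J-(M-m)\mu/3m$. The term $4J$ contributes to $\Delta$ a part proportional to $n$, which drops out of $\Delta-n\partial_n\Delta=4(M-m)/3$. The term $\Delta^2/M^*$ is of third order. Equation (\ref{eq:main}) therefore gives precisely Eq.~(\ref{eq:TG}). The dimensionless strength is $\alpha=(M-m)G/4\pi^2n$. Restoring $\hbar$, the condition $\alpha>1/4$ becomes
\begin{align}\label{eq:crit}
(M-m)\,G>\pi^2\hbar^2n .
\end{align}

We finally prove that the Hamiltonian defined by Eq.~(\ref{eq:lattice}) has infinitely many bound states under the condition (\ref{eq:crit}). By Eq.~(\ref{eq:lim1}) and Weyl's theorem, its essential spectrum is $[0,4J]$. Choose $0<s'<s$ and let $b=e^{\pi/s'}$. The function $\phi(z)=\sqrt z\sin(s'\ln z)$ vanishes at $z=1$ and $z=b$, and
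\begin{align}
\int_1^bdz\left(\phi'^2-\frac{\alpha\phi^2}{z^2}\right)=\frac{\pi}{2s'}(s'^2-s^2)<0 .
\end{align}
The integral remains negative if we replace $\phi$ by a sufficiently close smooth function supported inside $(1,b)$. With this function, consider the states $\psi_j^{(l)}=\phi(j/b^l)$. By Eq.~(\ref{eq:lim2}) with $f=\phi^2$, the quantity $b^l\mathcal E/J$ tends to this negative integral at large $l$. The squared norm grows as $b^l$, so the mean energy is below $-cJb^{-2l}$ with some $c>0$. For large $l$, the supports of different states are separated by more than one site. The states are thus orthogonal and are not coupled by the Hamiltonian. The min-max principle now gives infinitely many negative eigenvalues, which satisfy
\begin{align}\label{eq:bound}
E_l\le-c'Je^{-2\pi l/s'}
\end{align}
for every $s'<s$, with $c'>0$ independent of $l$. The exponent in this bound approaches the one in Eq.~(\ref{eq:tower}).

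\section{Discussions}

The combination of polaron parameters in Eq.~(\ref{eq:main}) has appeared before in a different role. Up to normalization, it is the amplitude of phonon backscattering that determines the thermal friction on a slow impurity \cite{GK,SGK,MA}. Schecter and Kamenev \cite{SK} showed that the product of two such amplitudes gives the $1/r^3$ interaction between impurities. The factor $1-mG/Mg$ also occurs in their work. Near a wall the amplitude enters linearly, and its sign therefore matters for a single impurity. Moreover, the resulting potential scales as the kinetic energy, which leads to the levels (\ref{eq:tower}). The $1/r^3$ interaction cannot produce such a sequence.

The limits $r\to\infty$ and $M\to\infty$ need not commute. In addition to Eq.~(\ref{eq:dn}), a pinned impurity feels Friedel oscillations with the envelope $1/r^K$ \cite{Cazalilla}. They exceed the smooth term when $K<2$. For a mobile impurity, the phase of these oscillations is $2\pi$ times the integer number of bosons between it and the wall. The discreteness of the gas then enters through the polaron band, as Eq.~(\ref{eq:lattice}) illustrates.

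Our results have different levels of rigor. Equations (\ref{eq:main}), (\ref{eq:tower}), and (\ref{eq:w}) are derived within the low-energy theory and are exact in the same sense as other Luttinger-liquid asymptotics. Equations (\ref{eq:lim1}), (\ref{eq:lim2}), and (\ref{eq:bound}) are proved in the order of limits stated in Sec.~\ref{sec:micro}. That proof shows that the condition (\ref{eq:crit}) is sufficient. Its necessity, and the limiting ratio of successive levels, rest on Eq.~(\ref{eq:main}).

At finite $G$ in an infinite system, an excited level can decay by emitting a phonon. The inelastic terms decrease faster than $1/r^2$, so we expect them to make $E_*$ complex and leave $s$ unchanged. We have not calculated the widths. The sizes of the states grow as $e^{\pi l/s}$, and the sequence is cut off in practice by the temperature and the system length. Observing several levels will thus require $\alpha$ well above $1/4$.

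\section{Conclusions}

We have obtained the long-range potential (\ref{eq:main}) between a mobile impurity and the end of a one-dimensional Bose gas, without any expansion in the couplings or the mass ratio. It contains the known weak-interaction results as limits and agrees with an independent microscopic calculation at strong repulsion. When its strength (\ref{eq:alpha}) exceeds $1/4$, the zero-point motion of the liquid gives rise to an Efimov sequence of impurity states. Near the Yang-Gaudin point, the onset of localization is given by Eq.~(\ref{eq:w}) at any interaction. The derivation of Eq.~(\ref{eq:main}) did not use integrability, and it should apply to other Galilean-invariant one-dimensional liquids with short-range forces.

\newpage
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}
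\textbf{Supplemental Material}
\end{center}

\section{Kinetic energy of the $j$th particle}

We set $m=n=1$. The Fermi sea on the half-line is described by the projector
\begin{align}
\mathcal K(x,y)=S(x-y)-S(x+y),\qquad S(x)=\frac{\sin\pi x}{\pi x}.
\end{align}
Let $\hat c(x)$ be the fermion annihilation operator. Acting on the Fermi sea, $\partial_x\hat c(x)$ removes a single normalized orbital $\varphi_x$ and produces a state of squared norm $\tau(x)$, where
\begin{align}
\varphi_x(y)=\frac{S'(x-y)-S'(x+y)}{\sqrt{\tau(x)}},\qquad \tau(x)=\frac{\pi^2}{3}-S''(2x).
\end{align}
After normalization, this state is a Slater determinant with the projector $\mathcal K-|\varphi_x\ra\la\varphi_x|$. Let $\ell-1$ be the number of its particles in $(0,x)$. The particle at $x$ is then the $\ell$th one from the wall, and therefore
\begin{align}\label{eq:Trep}
T_j=\frac12\int_0^\infty dx\,\tau(x)\,\mathrm{Prob}_x(\ell=j).
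\end{align}

For a Slater determinant, the number of particles in an interval is distributed as a sum of independent Bernoulli variables \cite{HKPV}. We use three properties of such a sum with variance $\sigma^2$.
\begin{enumerate}
\item[(i)] Its cumulants of order $k\ge2$ are bounded by $C_k\sigma^2$. Hence its absolute central moments of order $k$ are $O((1+\sigma)^k)$.
\item[(ii)] Its distribution is unimodal, with the mode within unit distance of the mean \cite{Pitman}.
\item[(iii)] Its probabilities differ from the Gaussian density with the same mean and variance by $O(\sigma^{-2})$, uniformly \cite{Pitman}.
\end{enumerate}

Equation (\ref{eq:Trep}) also holds in a box, with the corresponding kernel. That kernel converges to $\mathcal K$ together with its derivatives, uniformly on bounded sets. Uniformly in $N$, the function $\tau$ is bounded and $\la\ell\ra=x+O(1)$. The Bernoulli representation then gives $\mathrm{Prob}_x(\ell=j)\le2^j\la2^{-\ell}\ra\le C_je^{-x/2}$. Dominated convergence thus justifies the thermodynamic limit at fixed $j$.

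\section{The first two moments}

We need $d_k(x)=\tau(x)\la(\ell-x)^k\ra$ for $k=1,2$. From $\la\ell\ra=1+\int_0^xdy\,[\mathcal K(y,y)-\varphi_x^2(y)]$ we obtain
\begin{align}
d_1(x)=\tau(x)\left[1-\frac{\mathrm{Si}(2\pi x)}{2\pi}\right]-\int_0^{2x}dy\,S'(y)^2+2\int_0^xdy\,S'(y)S'(2x-y),
\end{align}
where $\mathrm{Si}$ is the sine integral. The first term equals $\pi^2/4+\mathrm{Re}(c_0e^{2\pi ix})/x+O(x^{-2})$ with a constant $c_0$. Since $S'(y)=\cos(\pi y)/y+O(y^{-2})$, the second term equals $-\pi^2/6+1/(4x)+O(x^{-2})$. The third term equals
\begin{align}
\mathrm{Re}\left[2e^{2\pi ix}\int_0^xdy\,\frac{S'(y)e^{-i\pi y}}{2x-y}\right]+O\left(\frac{\ln x}{x^2}\right).
\end{align}
Altogether,
\begin{align}\label{eq:d1}
d_1(x)=\frac{\pi^2}{12}+\frac1{4x}+\mathrm{Re}\left[A(x)e^{2\pi ix}\right]+O\left(\frac{\ln x}{x^2}\right),
\end{align}
where $A=O(x^{-1}\ln x)$ and $A'=O(x^{-2}\ln x)$.

Let $\chi$ be the indicator of $(0,x)$ and $\bar\chi=1-\chi$. The variance of $\ell$ is the squared Hilbert-Schmidt norm of $\bar\chi(\mathcal K-|\varphi_x\ra\la\varphi_x|)\chi$, that is,
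\begin{align}
\sigma^2(x)=\|\bar\chi\mathcal K\chi\|_{\rm HS}^2-2\la\bar\chi\varphi_x|\mathcal K|\chi\varphi_x\ra+\|\chi\varphi_x\|^2\|\bar\chi\varphi_x\|^2 .
\end{align}
If we shift the origin to $x$ and let $x\to\infty$, then $\varphi_x$ converges in norm and $\mathcal K$ converges strongly. The last two terms therefore have finite limits. The first term is the number variance of the Fermi sea,
\begin{align}
\frac1{\pi^2}\int_0^\pi dk\int_\pi^\infty dq\left[\frac{\sin(q-k)x}{q-k}-\frac{\sin(q+k)x}{q+k}\right]^2 .
\end{align}
The square of the first fraction contributes
\begin{align}
\frac1{\pi^2}\int_0^\infty dz\,\min(z,\pi)\frac{\sin^2zx}{z^2}=\frac{\ln x}{2\pi^2}+\text{const}+o(1).
\end{align}
The other terms have integrable amplitudes and converge by the Riemann-Lebesgue lemma. Since $\la\ell\ra-x$ converges and $\tau=\pi^2/3+O(1/x)$, we find
\begin{align}\label{eq:d2}
\sigma^2(x)=\frac{\ln x}{2\pi^2}+\text{const}+o(1),\qquad d_2(x)=\frac{\ln x}{6}+\text{const}+o(1).
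\end{align}

\section{Proof of the two limits}

To prove Eq.~(\ref{eq:lim1}) we use a local limit theorem, as was done for a single eigenvalue gap of a random matrix in Ref.~\cite{Tao}. We split the integral (\ref{eq:Trep}) at $|x-j|=R\sigma(j)$. In the inner region, $\tau\to\pi^2/3$ and $\sigma(x)/\sigma(j)\to1$ as $j\to\infty$. By property (iii), this region contributes $(\pi^2/6)\,\mathrm{erf}(R/\sqrt2)+o(1)$. In the outer region, property (ii) and Chebyshev's inequality give $\mathrm{Prob}_x(\ell=j)\le C\sigma^2(x)/|x-j|^3$. Its contribution is therefore $O(R^{-2})$. Taking $j\to\infty$ and then $R\to\infty$, we obtain $T_j\to\pi^2/6$.

To prove Eq.~(\ref{eq:lim2}), let $F(x)=f(x/\Lambda)$, with $f$ supported in $(0,z_0)$. Equation (\ref{eq:Trep}) gives $2\sum_jF(j)T_j=\int dx\,\tau(x)\la F(\ell)\ra$. Expanding $F(\ell)$ around $x$, we have
\begin{align}\label{eq:taylor}
2\sum_jF(j)T_j=\int_0^\infty dx\left(F\tau+F'd_1+\tfrac12F''d_2\right)+o(1/\Lambda).
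\end{align}
Indeed, the Taylor remainder is at most $C|\ell-x|^3/\Lambda^3$. By property (i), it contributes $O(\Lambda^{-2}\ln^{3/2}\Lambda)$ from the region $x<2z_0\Lambda$. At larger $x$ it vanishes unless $\ell<x/2$, and the probability of this event decays faster than any power of $x$.

The first term in Eq.~(\ref{eq:taylor}) equals $(\pi^2/3)\sum_jF(j)$ up to an error smaller than any power of $1/\Lambda$. This follows from Poisson summation and from repeated integration by parts of the oscillating part of $\tau$. The constants in Eqs.~(\ref{eq:d1}) and (\ref{eq:d2}) integrate to zero, and the error terms contribute $o(1/\Lambda)$. After one integration by parts, the oscillating part of $d_1$ contributes $O(\Lambda^{-2}\ln\Lambda)$. We are left with
\begin{align}
2\sum_jF(j)\left(T_j-\frac{\pi^2}{6}\right)
&=\int_0^\infty dx\left(\frac{F'}{4x}+\frac{F''\ln x}{12}\right)+o(1/\Lambda)\notag\\
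&=\left(\frac14-\frac1{12}\right)\frac1\Lambda\int_0^\infty dz\,\frac{f(z)}{z^2}+o(1/\Lambda),
\end{align}
which is Eq.~(\ref{eq:lim2}).

\end{document}
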